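# Steady heat transfer in harmonic and anharmonic crystals in a viscous environment: an exact solution and a universal far field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady state of a one-dimensional crystal that is damped by a viscous environment and heated by a localized random force. For a harmonic crystal with a point source, the continuum theory of Gavrilov, Krivtsov and Tsvetkov gives a kinetic temperature proportional to the Macdonald function. We solve the lattice problem exactly for every viscosity $\eta$. For small $\eta$, the solution proves the Macdonald law up to the distance $\eta^{-1}(\ln\eta^{-1}+\frac72\ln\ln\eta^{-1})$ and shows that the law fails beyond it. Far from a source of intensity $b$, the temperature of particle $n$ is asymptotic to $3b^2/(4\pi\eta^3n^4)$. We then prove that this far field, including its amplitude, is unchanged by convex anharmonic interactions, at any viscosity and any source intensity. The result covers the convex Fermi–Pasta–Ulam–Tsingou chains and the Toda chain, and it extends to scalar lattices of any dimension.

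## 1 Introduction

Fourier's law need not hold in low-dimensional solids. This has long been known for chains of oscillators [1, 2], and it has been observed in nanotubes [3]. The harmonic crystal is the simplest model in which the resulting ballistic heat transfer can be studied analytically.

Krivtsov [4] obtained a continuum equation for the kinetic temperature of an isolated harmonic chain, and Kuzkin and Krivtsov [5] treated general scalar lattices. Gavrilov, Krivtsov and Tsvetkov [6] added a viscous environment and a heat supply. For a point source of constant intensity they found, in dimensionless variables, the steady profile

$$T_n\approx\frac{b^2}{2\pi}K_0(\eta|n|).\tag{1.1}$$

The derivation uses a formal continualization and discards fast motions, so it gives no error estimate. The approach was later applied to the harmonic square and graphene lattices [7, 8]. The relation between discrete and continuum solutions for the undamped chain was examined in [9].

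Rigorous results for a harmonic chain forced at one particle include the logarithmic growth of local energy in the absence of friction [10] and the kinetic limit with a point thermostat [11]. For anharmonic chains, rigorous work includes the existence of steady states in finite systems [12] and kinetic limits at weak nonlinearity [13]. To our knowledge, the range of validity of (1.1) has not been determined, and no asymptotic temperature profile has been established for the anharmonic version of this problem.

This paper addresses both questions. The far field turns out to be carried by overdamped long waves. The diffusive behavior of such waves is classical in deterministic problems [14]. Here they are emitted by a region that stays hot and may be strongly nonlinear, and the main task is to prove that this region does not alter their amplitude.

Section 2 states the equations and defines steady states. In Section 3 we obtain the exact harmonic solution (3.3) and its uniform asymptotics (3.5). Section 4 treats the anharmonic crystal and leads to the main result, the far-field law (4.14). Section 5 extends this law to higher dimensions. In Section 6 we compare the results with (1.1), and Section 7 summarizes them. The Green function is estimated in Appendix A, and steady states are constructed in Appendix B.

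## 2 Mathematical formulation

### 2.1 Notation

- $\langle\cdot\rangle$ is the expected value, and $\|X\|_p=\langle|X|^p\rangle^{1/p}$ for $1\le p<\infty$.
- $|f|_q$ is the $\ell^q$ norm of a sequence, $f\cdot g$ is the scalar product, and $f*g$ is the lattice convolution.
- $(\nabla f)_n=f_{n+1}-f_n$ and $(\nabla^*f)_n=f_{n-1}-f_n$.
- $[M]$ is the quadratic variation of a continuous local martingale $M$.
- $K_0$ is the Macdonald function of zero order.
- $C,c$ are positive constants independent of position and time, and $C_p$ may also depend on $p$.

### 2.2 Stochastic crystal dynamics

We set the particle mass, the linear bond stiffness, the lattice constant and the Boltzmann constant equal to one. Let $u_n$ be the displacements, $v_n$ the velocities and $r=\nabla u$ the strains. The equations of motion are

$$dr_n=(\nabla v)_n\,dt,\qquad dv_n=\big(V'(r_n)-V'(r_{n-1})-\eta v_n\big)dt+b_n\,dW_n .\tag{2.1}$$

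Here $\eta>0$ and the $W_n$ are independent Wiener processes. Only finitely many of the constants $b_n$ are nonzero, and we put $b^2=\sum b_n^2$ with $b>0$. A point source corresponds to $b_n=b\delta_{n0}$.

The bond potential $V\in C^3(\mathbb R)$ satisfies, for some $D\ge0$,

$$V(0)=V'(0)=0,\qquad V''(0)=1,\qquad 0\le V''\le C(1+V)^D.\tag{2.2}$$

The model of [6] is $V=r^2/2$. Other examples are the Fermi–Pasta–Ulam–Tsingou potentials $r^2/2+\alpha r^3/3+\beta r^4/4$ with $\alpha^2\le3\beta$, and the Toda potential $e^{-r}-1+r$.

Let $N(r)=V'(r)-r$ be the nonlinear part of the force. Taylor's formula for $|r|\le1$, together with convexity and (2.2) for $|r|>1$, gives

$$c\min(r^2,|r|)\le V\le rV',\qquad |N|\le CrV',\qquad |N'|\le C(1+V)^D|r|.\tag{2.3}$$

Integrating the last inequality gives $|N|\le C(1+V)^Dr^2$.

### 2.3 Energy balance and steady states

Put $U(r)=\sum V(r_n)$ and $E=\frac12|v|_2^2+U(r)$. The drift in (2.1) is locally Lipschitz on $\ell^2\times\ell^2$, and Itô's formula gives

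$$dE=\big(\tfrac12b^2-\eta|v|_2^2\big)dt+\sum b_nv_n\,dW_n.\tag{2.4}$$

Recall the exponential martingale inequality: if $M$ starts from zero and $\kappa,x>0$, then

$$\mathbb P\big(\sup(M-\kappa[M])>x\big)\le e^{-2\kappa x}.\tag{2.5}$$

Applying it to (2.4) with $\kappa=\eta/b^2$, we get

$$\mathbb P\Big(\sup_{t\ge s}\big(E(t)-E(s)-\tfrac12b^2(t-s)\big)>x\Big)\le e^{-2\eta x/b^2}.\tag{2.6}$$

Since $|r|_2^2\le C(E+E^2)$, solutions in $\ell^2\times\ell^2$ are global.

A *steady state* is a stationary solution of (2.1) in $\ell^2\times\ell^2$, defined for all real $t$, whose past is independent of the future increments of $W$ and which satisfies

$$\big\langle|v|_2^2+r\cdot V'(r)\big\rangle<\infty.\tag{2.7}$$

Its kinetic temperature is $T_n=\langle v_n^2\rangle$.

Appendix B shows that steady states exist. It also treats the crystal initially at rest, as in [6]: every limit point of its time-averaged temperature is the temperature of a steady state. We do not need uniqueness, because our results hold for every steady state.

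### 2.4 The Green function

Let $G_n(t)$ solve $\ddot G+\eta\dot G+\nabla^*\nabla G=0$ with $G(0)=0$ and $\dot G_n(0)=\delta_{n0}$. Its Fourier transform $g(k,t)$ satisfies

$$\ddot g+\eta\dot g+4\sin^2(k/2)\,g=0,\qquad g(k,0)=0,\quad\dot g(k,0)=1.\tag{2.8}$$

In Appendix A we prove that, for $j=0,1,2$ and $l=0,1$,

$$|\nabla^j\partial_t^lG_n(t)|\le C(1+t)^{-(1+j+2l)/2}e^{-c|n|/\sqrt{1+t}}.\tag{2.9}$$

We use this estimate together with the elementary bound

$$\int_0^\infty(1+t)^{-1-\mu/2}e^{-c|n|/\sqrt{1+t}}\,dt\le C(1+|n|)^{-\mu},\qquad\mu>0.\tag{2.10}$$

## 3 Solution for the harmonic crystal

### 3.1 The exact profile

Let $V=r^2/2$. By the Itô isometry, the temperature of the crystal started at rest increases to

$$T_n^{\rm h}=\sum_ib_i^2\,\Theta_{n-i},\qquad\Theta_n=\int_0^\infty\dot G_n(t)^2\,dt.\tag{3.1}$$

Every $\Theta_n$ is positive, since $G_n(t)\sim t^{2|n|+1}/(2|n|+1)!$ as $t\to0$.

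To compute $\Theta_n$, take two nonzero wave numbers $k_1,k_2\in(-2\pi,2\pi)$. Put $g_i=g(k_i,\cdot)$ and $A_i=4\sin^2(k_i/2)$, and introduce the covariances

$$\xi=\int_0^\infty g_1g_2\,dt,\qquad\nu=\int_0^\infty g_1\dot g_2\,dt=-\int_0^\infty\dot g_1g_2\,dt,\qquad\varkappa=\int_0^\infty\dot g_1\dot g_2\,dt.$$

Integrating the time derivatives of $g_1\dot g_2$, $\dot g_1g_2$ and $\dot g_1\dot g_2$ gives

$$\varkappa-\eta\nu=A_2\xi,\qquad\varkappa+\eta\nu=A_1\xi,\qquad2\eta\varkappa+(A_1-A_2)\nu=1.$$

Hence

$$\varkappa=\frac{\eta(A_1+A_2)}{(A_1-A_2)^2+2\eta^2(A_1+A_2)}.$$

Fix $0<k\le\pi$, and put $\sigma=\sin(k/2)$ and $\gamma=\cos(k/2)$. By the convolution theorem, $\hat\Theta(k)=\sum\Theta_ne^{-\mathrm ink}$ is the mean of $\varkappa$ over $\varphi$, with $k_{1,2}=\varphi\pm k/2$. Since $A_1+A_2=4(1-\gamma\cos\varphi)$ and $A_1-A_2=4\sigma\sin\varphi$,

$$\hat\Theta(k)=\frac\eta{2\pi}\int_{-\pi}^\pi\frac{1-\gamma\cos\varphi}{P(\cos\varphi)}\,d\varphi,\qquad P(x)=4\sigma^2(1-x^2)+2\eta^2(1-\gamma x).$$

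The polynomial $P$ is positive at $\pm1$, so its roots have the form $x_\pm=\pm\cosh\psi_\pm$ with $\psi_\pm>0$. At the roots, $1-\gamma x_\pm=2\sigma^2\eta^{-2}\sinh^2\psi_\pm$. The mean of $(\cosh\psi\mp\cos\varphi)^{-1}$ is $1/\sinh\psi$, so partial fractions give

$$\hat\Theta(k)=\frac1{2\eta}\,\frac{\sinh\psi_++\sinh\psi_-}{\cosh\psi_++\cosh\psi_-}=\frac1{2\eta}\tanh\frac{\psi_++\psi_-}2.$$

The values of $P(0)$ and $P(1)P(-1)$ show that

$$\cosh\psi_+\cosh\psi_-=1+\frac{\eta^2}{2\sigma^2},\qquad\sinh\psi_+\sinh\psi_-=\frac{\eta^2}{2\sigma}.$$

The sum of these two quantities is $\cosh(\psi_++\psi_-)$. Therefore

$$\hat\Theta(k)=\frac1{2\sqrt{\eta^2+w(k)}},\qquad w(k)=\frac{4\sin^2(k/2)}{1+\sin(k/2)}.\tag{3.2}$$

As $\Theta_n$ is even in $n$, we have proved that *for every $\eta>0$ and every $n$*

$$\boxed{\ \Theta_n=\frac1{2\pi}\int_0^\pi\frac{\cos nk\;dk}{\sqrt{\eta^2+\dfrac{4\sin^2(k/2)}{1+\sin(k/2)}}}\ }\tag{3.3}$$

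### 3.2 Uniform asymptotics

Let $n\ge1$, and continue $w$ analytically to the triangle $0\le\operatorname{Im}k\le\operatorname{Re}k\le\pi$. There $0\le\arg\sigma\le\pi/4$, because $\tanh(\operatorname{Im}k/2)\le\tan(\operatorname{Re}k/2)$. Also $0\le\arg(1+\sigma)\le\arg\sigma$.

Thus both $w$ and $k^2$ lie in the closed first quadrant, and $|w|\ge c|k|^2$. Every $\zeta$ on the segment joining them satisfies $|\eta^2+\zeta|\ge c(\eta+|k|)^2$. Since $w=k^2-k^3/2+O(k^4)$, Taylor's formula gives, uniformly in $\eta$,

$$(\eta^2+w)^{-1/2}=(\eta^2+k^2)^{-1/2}+\frac{k^3}4(\eta^2+k^2)^{-3/2}+O\Big(\frac{|k|^4}{(\eta+|k|)^3}\Big).\tag{3.4}$$

Write $\cos nk=\operatorname{Re}e^{\mathrm ink}$ in (3.3), and move the path onto the other two sides of the triangle. On the vertical side the integrand is real and $dk$ is imaginary, so this side contributes nothing.

On the diagonal, the remainder in (3.4) contributes at most

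$$C\int_0^\infty\frac{s^4e^{-ns/\sqrt2}}{(\eta+s)^3}\,ds\le C\min(n^{-2},\eta^{-3}n^{-5}).$$

For the two explicit terms, extending the diagonal to an infinite ray costs $O(e^{-\pi n})$. Put $k=\eta z$ and $X=\eta n$, and integrate the second term by parts. The two terms together become

$$\operatorname{Re}\int_0^{\infty e^{\mathrm i\pi/4}}\Big(1+\frac\eta4\,(2z+\mathrm iXz^2)\Big)\frac{e^{\mathrm iXz}\,dz}{\sqrt{1+z^2}}.$$

Now rotate the ray to $z=\mathrm is$. The first term contributes only for $s>1$, where it gives $K_0(X)$. The second contributes only for $s<1$. Consequently, *uniformly for $n\ge1$ and $\eta$ in any interval $(0,\eta_1]$,*

$$2\pi\Theta_n=K_0(\eta n)+\eta\Psi(\eta n)+O\Big(\frac1{n^2(1+\eta n)^3}\Big),\tag{3.5}$$

*where*

$$\Psi(X)=\frac14\int_0^1\frac{(Xs^2-2s)\,e^{-Xs}}{\sqrt{1-s^2}}\,ds.$$

The function $\Psi$ is bounded, and Watson's lemma gives $\Psi(X)=\frac32X^{-4}+O(X^{-6})$. Hence, for every fixed $\eta>0$,

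$$\Theta_n=\frac3{4\pi\eta^3n^4}+O(|n|^{-5}).\tag{3.6}$$

## 4 Solution for the anharmonic crystal

In this section we fix an arbitrary steady state and write $N_n(t)=N(r_n(t))$. No parameter is assumed to be small until Section 4.5.

### 4.1 Integral equations

Regard (2.1) as a harmonic crystal with the additional force $-\nabla^*N$, and apply Duhamel's formula starting from a time $-\tau$. The free harmonic evolution is a contraction on $\ell^2\times\ell^2$. It tends strongly to zero, because every Fourier mode with $k\ne0$ decays. The law of the state at time $-\tau$ does not depend on $\tau$, so its contribution vanishes in probability as $\tau\to\infty$.

With $\Gamma=-\nabla^*\dot G$, we obtain

$$\begin{aligned}r(t)&=r^{\rm h}(t)-\int_0^\infty\nabla\nabla^*G(s)*N(t-s)\,ds,\\ v(t)&=v^{\rm h}(t)+\int_0^\infty\Gamma(s)*N(t-s)\,ds.\end{aligned}\tag{4.1}$$

Here

$$v_n^{\rm h}(t)=\sum_ib_i\int_{-\infty}^t\dot G_{n-i}(t-s)\,dW_i(s),$$

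and $r^{\rm h}$ is defined in the same way with $\nabla G$ in place of $\dot G$. These Gaussian processes form the harmonic response to the same noise, and $\langle(v^{\rm h}_n)^2\rangle=T_n^{\rm h}$.

Estimates (2.9) and (2.10) give

$$\begin{aligned}\|r_n^{\rm h}\|_p+\int_0^\infty|\nabla\nabla^*G_n|\,ds&\le\frac{C_p}{1+|n|},\\ \|v_n^{\rm h}\|_p+\int_0^\infty|\Gamma_n|\,ds&\le\frac{C_p}{(1+|n|)^2}.\end{aligned}\tag{4.2}$$

By (2.3) and (2.7), $\langle|N|_1\rangle<\infty$, so the integrals in (4.1) converge.

Estimate (2.9) also gives $|\nabla\nabla^*G(s)|_{4/3}\le C(1+s)^{-9/8}$, which is integrable. By (4.2), $|r^{\rm h}|_{4/3}$ has all moments. The inequalities of Young and Minkowski then yield

$$\big\||r|_{4/3}\big\|_p\le C_p\big(1+\big\||N|_1\big\|_p\big).\tag{4.3}$$

In particular, the quantity $Z=1+E+|r|_{4/3}$ has a finite mean.

### 4.2 Moments of the energy

Long waves relax arbitrarily slowly, so the balance (2.4) alone does not bound the moments of $E$. We compare the crystal with a moving reference configuration. This idea comes from the analysis of subgradient methods by Zamani and Glineur [15]; see [16] for a stochastic version. We adapt it to dynamics with inertia.

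Consider any solution on $[-\tau,0]$, where $\tau\ge1$. Given a function $\lambda(t)\ge0$ and an initial value $y(-\tau)\in\ell^2$ determined by the state at that time, define

$$\dot y=v-\lambda y,\qquad\rho=r-\nabla y,\qquad Y=v+\eta y.$$

Then $\dot\rho=\lambda(r-\rho)$, so $\rho$ is a running average of the strain. Itô's formula gives

$$d\big(\tfrac12|Y|_2^2+U(r)\big)=\big(\tfrac12b^2-\eta V'(r)\cdot(r-\rho)-\eta\lambda\,Y\cdot y\big)dt+\sum b_nY_n\,dW_n.\tag{4.4}$$

Choose $\lambda=(2/\eta-t)^{-1}$, so that $\dot\lambda=\lambda^2$ and $2\lambda\le\eta$. Introduce the functional

$$\Lambda=\lambda\big(\tfrac12|Y|_2^2+U(r)+E\big)+(\eta-2\lambda)U(\rho).$$

We use (2.4), (4.4) and the identity $\frac12|Y|_2^2-\eta Y\cdot y=\frac12|v|_2^2-\frac12\eta^2|y|_2^2$. They show that

$$d\Lambda=\big(\lambda b^2-\lambda(\eta-\lambda)|v|_2^2-\tfrac12\lambda^2\eta^2|y|_2^2+R\big)dt+dM,$$

where $dM=\lambda\sum b_n(2v_n+\eta y_n)\,dW_n$ and

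$$R=2\lambda^2\big(U(r)-U(\rho)\big)-\lambda\eta\,V'(r)\cdot(r-\rho)+\lambda(\eta-2\lambda)\,V'(\rho)\cdot(r-\rho).$$

By convexity, both $U(r)-U(\rho)$ and $V'(\rho)\cdot(r-\rho)$ are at most $V'(r)\cdot(r-\rho)$. The three coefficients sum to zero, so $R\le0$.

Moreover, $\eta-\lambda\ge\lambda$ and

$$d[M]\le6b^2\lambda^2\big(|v|_2^2+\tfrac12\eta^2|y|_2^2\big)dt.$$

Integrating from $-\tau$ to $0$, and using $\lambda(0)=\eta/2$, we find

$$\frac\eta2E(0)\le\Lambda(-\tau)+b^2\ln\Big(1+\frac{\eta\tau}2\Big)+M(0)-\frac{[M](0)}{6b^2}.\tag{4.5}$$

For the crystal without a source, the same calculation gives $\frac\eta2E(0)\le\Lambda(-\tau)$.

It remains to choose $y(-\tau)$. For a positive integer $L$, take

$$y_n=\frac1L\sum_{j=0}^{L-1}(u_n-u_{n+j}),\qquad\text{so that}\qquad\rho_n=\frac1L\sum_{j=0}^{L-1}r_{n+j}.\tag{4.6}$$

Then $|y|_2\le L|r|_2\le L|r|_{4/3}$, and Young's inequality gives $|\rho|_2\le L^{-1/4}|r|_{4/3}$. By Jensen's inequality $V(\rho_n)\le E$, so (2.2) gives $U(\rho)\le C(1+E)^D|\rho|_2^2$. Since $\lambda(-\tau)\le1/\tau$, the choice $L=\lceil\tau^{1/4}\rceil$ yields

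$$\Lambda(-\tau)\le C\tau^{-1/8}Z(-\tau)^{D+2}.\tag{4.7}$$

We return to the steady state. Because $\langle Z\rangle<\infty$, Markov's inequality gives $\mathbb P(\Lambda(-\tau)>1)\le C\tau^{-1/(8D+16)}$. Take $\tau=e^x$ and apply (2.5) to (4.5). The result is

$$\mathbb P\big(E>C(1+x)\big)\le Ce^{-cx},\qquad x\ge0.\tag{4.8}$$

Since $|N|_1\le C(1+E)^{D+2}$, estimates (4.8) and (4.3) show that $Z$ has moments of all orders.

### 4.3 Spatial decay

We first prove that the strain decays with some positive exponent. Let $|n|$ be large, and put $\tau=|n|^{1/(D+2)}$. Let $(\tilde r,\tilde v)$ start from the steady state at time $-\tau$ and evolve with the source switched off.

By (4.7) and the source-free form of (4.5), its energy at time $0$ is at most $C\tau^{-1/8}Z(-\tau)^{D+2}$. Hence, by (2.3),

$$\|\tilde r_n(0)\|_p\le C_p\tau^{-1/16}.\tag{4.9}$$

We compare the two solutions by the usual iteration for infinite lattices (cf. [17]). Let $\Omega$ be the event that $E\le(2+b^2)\tau$ throughout $[-\tau,0]$. By (2.6) and (4.8), its complement has probability at most $Ce^{-c\tau}$.

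On $\Omega$ both solutions have energy at most $C\tau$, since the energy of the source-free solution does not increase. Therefore $\Delta_j=|r_j-\tilde r_j|+|v_j-\tilde v_j|$ is at most $C\tau$, and $V''\le C\tau^D$ between $r_j$ and $\tilde r_j$. At every site with $b_j=0$,

$$\Delta_j(t)\le C\tau^D\int_{-\tau}^t\max_{|i-j|\le1}\Delta_i(s)\,ds.$$

We can iterate this inequality $m=\lfloor|n|/2\rfloor$ times without reaching the source. This gives

$$\Delta_n(0)\le C\tau\,\frac{(C\tau^{D+1})^m}{m!}.$$

The right-hand side is exponentially small in $|n|$, because $\tau^{D+1}=o(m)$.

Outside $\Omega$, Hölder's inequality and the moment bounds show that $r_n-\tilde r_n$ contributes at most $C_pe^{-c\tau/(2p)}$ to the $p$-th norm. Together with (4.9), this proves

$$\|r_n\|_p\le C_p(1+|n|)^{-\mu}\quad\text{for all }p,\tag{4.10}$$

with $\mu=1/(16D+32)$.

We now improve the exponent. Suppose that (4.10) holds for some $\mu>0$. Since $|N_n|\le C(1+E)^Dr_n^2$, Hölder's inequality gives $\|N_n\|_p\le C_p(1+|n|)^{-2\mu}$ for all $p$. By (4.1) and (4.2),

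$$\|r_n\|_p\le\frac{C_p}{1+|n|}+C_p\sum_m\frac1{(1+|n-m|)(1+|m|)^{2\mu}}.$$

The sum is $O(|n|^{-2\mu}\ln|n|)$ if $\mu\le\frac12$, and $O(|n|^{-1})$ if $\mu>\frac12$. So $\mu$ can be replaced by $3\mu/2$ in the first case and by $1$ in the second. After finitely many steps we reach $\mu=1$.

Then $\|N_n\|_p\le C_p(1+|n|)^{-2}$. The second equation in (4.1) gives the same bound for $\|v_n\|_p$. Finally, $\dot N_n=N'(r_n)(v_{n+1}-v_n)$, so (2.3) and Hölder's inequality yield

$$\|N_n\|_2\le\frac C{(1+|n|)^2},\qquad\|\dot N_n\|_2\le\frac C{(1+|n|)^3}.\tag{4.11}$$

### 4.4 The far field

So far, the nonlinear term in the velocity is bounded by $Cn^{-2}$, which is the order of the harmonic term. We show that it is in fact smaller. Write

$$v_n(0)-v_n^{\rm h}(0)=\sum_mI_{n-m,m},\qquad I_{j,m}=\int_0^\infty\Gamma_j(s)N_m(-s)\,ds.$$

Since $\nabla^*G_j$ vanishes at $s=0$ and as $s\to\infty$, we have the cancellation

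$$\int_0^\infty\Gamma_j(s)\,ds=0.\tag{4.12}$$

*Bonds with $|m|>|n|/2$.* By (4.12), we may replace $N_m(-s)$ by $N_m(-s)-N_m(0)$. Estimate (4.11) gives

$$\|N_m(-s)-N_m(0)\|_2\le C\min(|m|^{-2},s|m|^{-3})\le Cs^{1/4}|m|^{-9/4}.$$

By (2.9), $|\Gamma(s)|_1\le C(1+s)^{-3/2}$. Hence these bonds together contribute $O(|n|^{-9/4})$ in the mean-square norm.

*Bonds with $|m|\le|n|/2$.* By (4.2) and (4.11), $n^2\|I_{n-m,m}\|_2\le C(1+|m|)^{-2}$, and this bound is summable in $m$. It therefore suffices to prove that $j^2\|I_{j,m}\|_2\to0$ as $|j|\to\infty$ for each fixed $m$.

Let $F_m$ be the spectral measure of the stationary process $N_m(t)$. It is a finite measure, which may have an atom at zero. We have

$$\|I_{j,m}\|_2^2=\int|\hat\Gamma_j(\omega)|^2\,F_m(d\omega),\qquad\hat\Gamma_j(\omega)=\int_0^\infty\Gamma_j(s)e^{-\mathrm i\omega s}\,ds.$$

By (4.2), $j^2|\hat\Gamma_j(\omega)|\le C$. By (4.12), $\hat\Gamma_j(0)=0$. For $\omega\ne0$, equation (2.8) gives

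$$\hat\Gamma_j(\omega)=\frac1{2\pi}\int_{-\pi}^\pi\frac{\mathrm i\omega\,(1-e^{-\mathrm ik})\,e^{\mathrm ikj}}{4\sin^2(k/2)-\omega^2+\mathrm i\eta\omega}\,dk.$$

This is a Fourier coefficient of a smooth periodic function, so it decays faster than any power of $j$. Dominated convergence proves the required limit.

Combining the two groups of bonds, we obtain

$$\lim_{|n|\to\infty}n^2\,\|v_n-v_n^{\rm h}\|_2=0.\tag{4.13}$$

With (3.1) and (3.6), this gives the main result. *For every potential satisfying (2.2), every viscosity $\eta>0$ and every finite set of sources, the kinetic temperature of every steady state satisfies*

$$\boxed{\ \lim_{|n|\to\infty}n^4\,T_n=\frac{3b^2}{4\pi\eta^3}\ }\tag{4.14}$$

Relation (4.13) also shows that $n^2v_n$ is asymptotically Gaussian.

### 4.5 The case of a weak source

Let $b\le1$, and divide $r$ and $v$ by $b$. The new system has a source of unit intensity and the potential $b^{-2}V(br)$. This potential satisfies (2.2) and (2.3) with the same constants, and the bounds on $N$ and $N'$ gain a factor $b$.

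The constants in Sections 4.1–4.3 depend on the steady state only through the left-hand side of (2.7). By Appendix B, this is at most $1/\eta$ in the new variables. Hence the constants are uniform in $b\le1$, and (4.1), (4.2) and (4.10) with $\mu=1$ give

$$\|v_n-v_n^{\rm h}\|_2\le Cb\,(1+|n|)^{-2}.$$

In the same variables, $\|v_n^{\rm h}\|_2\ge c(1+|n|)^{-2}$, by (3.6) and the positivity of $\Theta_n$. Thus *the exact harmonic solution describes the whole anharmonic profile:*

$$\sup_n\Big|\frac{T_n}{T_n^{\rm h}}-1\Big|\le Cb,\qquad b\le1.\tag{4.15}$$

Here $C$ depends only on $\eta$, $V$ and the set of heated particles.

## 5 Lattices of higher dimension

Consider scalar displacements on $\mathbb Z^d$, $d\ge2$, with the potential $V$ on each nearest-neighbor bond. Now $r$ is a square-summable gradient field with $d$ components per site, and the force is $-\nabla^*V'(r)$. In (2.8), $4\sin^2(k/2)$ becomes $\sum_i4\sin^2(k_i/2)$.

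The identities (2.4) and (4.4), the comparison argument of Section 4.3 and Appendix B do not depend on the dimension. The remaining estimates change as follows.

1. The power in (2.9) is $-(d+j+2l)/2$. The two bounds in (4.2) therefore become $C_p(1+|n|)^{-d}$ and $C_p(1+|n|)^{-d-1}$. Also $|\nabla\nabla^*G(s)|_{4/3}\le C(1+s)^{-1-d/8}$, so (4.3) holds.
2. In (4.6) we average over a cube of side $L$. Then $|y|_2\le CL|r|_2$ and $|\rho|_2\le L^{-d/4}|r|_{4/3}$, so (4.7)–(4.10) hold.
3. The sum $\sum_m(1+|n-m|)^{-d}(1+|m|)^{-2\mu}$ is $O(|n|^{-2\mu}\ln|n|)$ for $2\mu\le d$, and $O(|n|^{-d})$ for $2\mu>d$. The iteration reaches $\mu=d$, and $\|N_n\|_2\le C(1+|n|)^{-2d}$.
4. The bonds with $|m|>|n|/2$ now contribute $O(|n|^{-2d})=o(|n|^{-d-1})$ directly. For the other bonds, the spectral argument applies with $|j|^{d+1}$ in place of $j^2$.

Hence $|n|^{d+1}\|v_n-v_n^{\rm h}\|_2\to0$.

To evaluate the harmonic term, put $t=\eta|n|^2s$ and rescale $k$ by $1/|n|$ in the Fourier integral. The expansion of the roots in Appendix A gives

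$$|n|^{d+2}\dot G_n(t)\to\eta^{-2}h'(s),\qquad h(s)=(4\pi s)^{-d/2}e^{-1/(4s)}.$$

By item 1, the left-hand side is bounded by $C\min(1,s^{-1-d/2})$. Dominated convergence gives $|n|^{2d+2}\Theta_n\to\eta^{-3}\int_0^\infty h'(s)^2\,ds$. The substitution $x=1/(4s)$ turns this integral into

$$\frac4{\pi^d}\int_0^\infty x^d\Big(x-\frac d2\Big)^2e^{-2x}\,dx=\frac{(d+2)\,d!}{2(2\pi)^d}.$$

Therefore *every steady state of the $d$-dimensional anharmonic lattice satisfies*

$$\lim_{|n|\to\infty}|n|^{2d+2}\,T_n=\frac{(d+2)\,d!}{2(2\pi)^d}\,\frac{b^2}{\eta^3}.\tag{5.1}$$

For $d=1$ this formula agrees with (4.14).

## 6 Comparison with the continuum solution

Consider the harmonic chain with a point source, so that $T_n=b^2\Theta_n$. Formula (1.1) results from (3.3) if $w(k)$ is replaced by $k^2$ and the integral is extended to infinity. The first neglected term of $w$ is $-|k|^3/2$. It is not smooth at $k=0$, and it produces the algebraic tail.

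The two terms of (3.5) describe the profile with small relative error at all distances. To see this, choose $X_0$ such that $\Psi(X)\ge X^{-4}$ for $X\ge X_0$, and let $\eta$ be small.

- For $\eta n\le X_0$, the sum of the two terms is at least $K_0(\eta n)/2$. The relative error is $O\big(n^{-2}/K_0(\eta n)\big)$.
- For $\eta n\ge X_0$, the sum is at least $\eta(\eta n)^{-4}$. The relative error is $O(1/n)$.

In particular, the relative error tends to zero as $\eta\to0$, uniformly in $n\ge1$.

For large $X=\eta n$, the ratio of the second term to the first is asymptotic to $3(2\pi)^{-1/2}\eta X^{-7/2}e^X$. Define $\ell$ by

$$\eta n=\ln\frac1\eta+\frac72\ln\ln\frac1\eta+\ell.$$

If $\eta\to0$ and $\ell$ converges, then

$$\frac{2\pi T_n}{b^2K_0(\eta n)}\longrightarrow1+\frac3{\sqrt{2\pi}}\,e^{\lim\ell}.\tag{6.1}$$

The function $X^{-7/2}e^X$ increases for $X>7/2$, so (6.1) also holds when $\ell\to\pm\infty$. Thus *for $n\ge1$ and $\eta\to0$, the Macdonald law (1.1) is asymptotically exact if and only if $\ell\to-\infty$.* By (4.15), the same conclusion holds for anharmonic crystals if $b\to0$ before $\eta\to0$.

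At the source, (1.1) is infinite, whereas the lattice temperature is finite. The substitution $\sigma=\sin(k/2)$ in (3.3) gives

$$T_0=\frac{b^2}\pi\int_0^1\frac{d\sigma}{\sqrt{(1-\sigma)\big(4\sigma^2+\eta^2(1+\sigma)\big)}}=\frac{b^2}{2\pi}\Big(\ln\frac{16}\eta+o(1)\Big),\qquad\eta\to0.\tag{6.2}$$

To obtain the last equality, subtract $(4\sigma^2+\eta^2)^{-1/2}$ from the integrand. Its integral is $\frac12\ln(4/\eta)+o(1)$. By dominated convergence, the remaining integral tends to

$$\int_0^1\frac{(1-\sigma)^{-1/2}-1}{2\sigma}\,d\sigma=\ln2.$$

## 7 Conclusion

Formula (3.3) gives the exact steady temperature of the harmonic crystal for any viscosity. Formulas (3.5) and (6.1) justify the Macdonald profile of [6], bound its error and determine where it fails.

The principal result is the far-field law (4.14), with its extension (5.1). It requires no smallness of the nonlinearity, the viscosity or the source. Its amplitude involves only the supplied power $b^2/2$, the viscosity and the linear stiffness. The physical reason is that bond forces cannot change the sum of $v_n+\eta u_n$ over the crystal. The nonlinear region therefore acts on long waves only through differences of forces, while the noise acts on them directly.

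We have not proved uniqueness of the anharmonic steady state or a rate of convergence in (4.14). At moderate distances, the anharmonic profile is determined only for weak sources, by (4.15). Its form there for a strong source remains open.

## Appendix A. Estimates for the Green function

Let $s_\pm$ be the roots of $s^2+\eta s+4\sin^2(k/2)=0$. Then

$$g=\frac{e^{s_+t}-e^{s_-t}}{s_+-s_-}=\int_0^te^{s_+t'+s_-(t-t')}\,dt',\qquad\dot g=e^{s_+t}+s_-g.$$

The function $g$ is entire and periodic in $k$. In the Fourier integral for $G_n$ we may therefore take $k=x+\mathrm i\epsilon\operatorname{sign}n$, where $\epsilon=c_0/\sqrt{1+t}$. This produces the factor $e^{-\epsilon|n|}$. Fix a small $x_0>0$, and then a sufficiently small $c_0>0$.

For $|x|\le x_0$ the roots are separated, with $s_+=-k^2/\eta+O(|k|^4)$ and $\operatorname{Re}s_-\le-\eta/2$. Thus $\operatorname{Re}s_+\le-cx^2+C\epsilon^2$. Since $\epsilon^2t\le c_0^2$,

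$$|\partial_t^lg|\le C|k|^{2l}e^{-cx^2t}+Ce^{-\eta t/2},\qquad l=0,1.$$

For $x_0\le|x|\le\pi$, both roots have real part at most $-c$, by continuity from real $k$. The integral representation of $g$ then gives $|\partial_t^lg|\le C(1+t)e^{-ct}$.

Each lattice difference contributes a factor $O(|k|)$. Integration over $x$ now proves (2.9).

In dimension $d$, take $k=x+\mathrm i\epsilon n/|n|$, and read $k^2$ as $\sum k_i^2$. The same bounds hold, and the $d$-dimensional integration gives the power stated in Section 5.

## Appendix B. Existence of steady states

Start the crystal at rest at time $0$. Use (2.4), and use (4.4) with $\lambda=0$, $y=u$ and $\rho=0$. After stopping and applying Fatou's lemma, we get

$$\frac1t\int_0^t\langle|v|_2^2\rangle\,ds\le\frac{b^2}{2\eta},\qquad\frac1t\int_0^t\langle r\cdot V'(r)\rangle\,ds\le\frac{b^2}{2\eta}.\tag{B.1}$$

We follow the Krylov–Bogoliubov construction. Let $\vartheta$ be uniformly distributed on $[0,t]$ and independent of the noise. Consider the process

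$$s\mapsto\big(r(\vartheta+s),\,v(\vartheta+s),\,W(\vartheta+s)-W(\vartheta)\big).$$

By (B.1) and (2.6), its maximal energy on any fixed time interval is bounded in probability, uniformly in $t$. The drift of each coordinate is bounded by a function of the energy. These processes are therefore tight in the topology of locally uniform convergence of each coordinate.

Any limit as $t\to\infty$ solves (2.1) coordinatewise, with Wiener increments independent of the past. By lower semicontinuity it has locally bounded energy, so it is a solution in $\ell^2\times\ell^2$. It is stationary, because a shift by $s$ changes the law of $\vartheta$ by at most $s/t$ in total variation. It therefore extends to all real times. By (B.1) and Fatou's lemma it satisfies (2.7), so it is a steady state.

In every steady state, (2.4) gives $\sum T_n=b^2/(2\eta)$. Along the convergent subsequence, the time average of each $\langle v_n^2\rangle$ has lower limit at least $T_n$. By (B.1), the sum of these averages never exceeds $\sum T_n$. Hence each of them converges to $T_n$.

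Finally, we prove the bound used in Section 4.5. In an arbitrary steady state, apply (4.4) on $[-\tau,0]$ with $\lambda=0$ and the initial value (4.6). Then $\rho$ is constant in time, and the moment bounds of Section 4.2 give $\langle|V'(r)\cdot\rho|\rangle\le CL^{-1/4}$. Take expected values, divide by $\tau$, and let first $\tau\to\infty$ and then $L\to\infty$. This gives $\langle r\cdot V'(r)\rangle\le b^2/(2\eta)$. The left-hand side of (2.7) is therefore at most $b^2/\eta$.
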